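# A short proof that the centre of parabolic category 𝒪 is the cohomology of a Springer fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stroppel and Brundan proved that the centre of the principal block of parabolic category $\mathcal O$ for $\mathfrak{gl}_n$ is the cohomology ring of a Springer fibre. We give a short proof from classical facts. The main step embeds the centre in the space of traces on a degenerate cyclotomic Hecke algebra, whose dimension is easy to bound.

## 1. Introduction

Let $\mu=(\mu_1,\dots,\mu_r)$ be positive integers with sum $n$. Let $\mathfrak p\subseteq\mathfrak g=\mathfrak{gl}_n(\mathbb C)$ be the corresponding standard parabolic subalgebra, and let $W_\mu\subseteq W=\mathfrak S_n$ be its Weyl group. Let $\mathcal O_0^{\mathfrak p}$ be the principal block of parabolic category $\mathcal O$. Let $\mathcal B$ be the flag variety, and let $\mathcal B_\mu\subseteq \mathcal B$ be the Springer fibre of a nilpotent matrix of Jordan type $\mu$.

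Put $S=\mathbb C[y_1,\dots,y_n]$ and $C=S/(S^W_+)$. By theorems of Borel and Soergel [So], $H^*(\mathcal B)=C=Z(\mathcal O_0)$, where $Z$ denotes the centre.

For a simple reflection $s$, let $\theta_s$ be translation through the $s$-wall. The derived shuffling functor $\mathsf C_s=(\mathrm{id}\to\theta_s)$ is an autoequivalence of $D^b(\mathcal O_0^{\mathfrak p})$. It acts on the centre by the rule $\mathsf C_s(z_M)=(s\cdot z)_{\mathsf C_sM}$.

We prove the main theorem of [St] (Theorem 1, stated in full as Theorem 4.1.1).

**Theorem.**

1. *The canonical map $H^*(\mathcal B)=Z(\mathcal O_0)\to Z(\mathcal O_0^{\mathfrak p})$ factors through $H^*(\mathcal B_\mu)$ and induces a ring isomorphism $\Phi:H^*(\mathcal B_\mu)\to Z(\mathcal O_0^{\mathfrak p})$.*
2. *$\Phi$ intertwines the Springer action with the shuffling action. Thus $Z(\mathcal O_0^{\mathfrak p})\cong\mathbb C[W/W_\mu]$ as a $W$-module.*
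3. *Up to isomorphism, both rings are independent of the order of the parts of $\mu$.*

### Previous proofs

Khovanov conjectured the isomorphism [Kh]. Stroppel [St] and Brundan [B2] proved it. Both proofs take surjectivity from Brundan's paper [B1], which rests on three results:

- an explicit basis for the centre of a degenerate cyclotomic Hecke algebra;
- the double centraliser property of projective-injective modules;
- the higher level Schur–Weyl duality of Brundan and Kleshchev [BK], proved using finite $W$-algebras, Whittaker functors and the normality of nilpotent orbit closures.

To find the kernel, both proofs use Tanisaki's presentation of $H^*(\mathcal B_\mu)$ [T] and a description of its socle. Stroppel also uses deformed category $\mathcal O$, Koszul gradings and Loewy lengths. Brundan uses Soergel's theory and a $\mathfrak{gl}_\infty$-action on the centres.

A later route identifies centres of cyclotomic KLR algebras with the cohomology of quiver varieties, through current algebra actions [SVV, BHLW, We]. Its latest and most general form is due to Hu, Mathas, Shi and Webster [HMSW]. To obtain the Theorem this way, one must also compare KLR algebras with $\mathcal O^{\mathfrak p}$ and quiver varieties with Springer fibres.

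### What is new

The statement is known, and the contribution is the proof. It rests on three observations.

- The centre embeds in the traces on one endomorphism algebra. Traces pull back injectively along a surjection. So we need only a *surjection* from a Hecke algebra and a *spanning set* for its cocentre.
- That surjection follows from Young's rule, the classification of projective functors and classical Schur–Weyl duality.
- Given the resulting dimension bound, one elementary lemma identifies both rings. Neither needs a presentation.

None of the tools listed under "Previous proofs" is used, except Soergel's theory. That serves only to phrase the statement and to compute the shuffling action.

Several ingredients have precedents. Simple projective modules appear in [IS]. The conclusion of Lemma 6 is part of [BK, Theorem B]. The algebra in Lemma 4 is known to be symmetric [MS, BK], and our form on it is a modified trace in the sense of [GKP]. Stroppel uses the duality between centre and cocentre for maximal parabolics, to prove the opposite inequality to ours. Lemma 7 is a cocentre version of Brundan's count in [B1]; compare [SVV, HS]. Bernstein's trace [Be] is also used in [B2]. Lemma 1 follows ideas of [DP, T, GP, BeG]. All the lemmas are proved below.

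## 2. Notation and classical facts

Write $U=U(\mathfrak g)$ and $V=\mathbb C^n$. The letter $E$ denotes a finite-dimensional rational $GL_n$-module, and
$$\operatorname{tr}_E:\operatorname{End}_{\mathfrak g}(M\otimes E)\to\operatorname{End}_{\mathfrak g}(M)$$
is the partial trace. Let $\lambda$ be the transpose of $\mu$, so $\lambda_j=\#\{i:\mu_i\ge j\}$. Put $\binom n\mu=n!/(\mu_1!\cdots\mu_r!)$.

Put $\rho=(0,-1,\dots,1-n)$, and let $\varepsilon_j$ denote the standard basis vectors. Cut $a\in\mathbb C^n$ into *segments* of lengths $\mu_1,\dots,\mu_r$. Call $a$ *admissible* if $a_j-a_{j+1}\in\mathbb Z_{>0}$ within each segment. In that case $N(a)$ is the parabolic Verma module of highest weight $a-\rho$. We identify $Z(U)$ with $S^W$ so that $f$ acts on $N(a)$ by $f(a)$.

For $a\in\mathbb Z^n$, let $W_a$ be its stabiliser and $\mathfrak m_a\subset S^W$ its maximal ideal. The *type* of $a$ is the partition formed by the multiplicities of its entries. Put
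$$\Delta=\prod_{i<j}(y_i-y_j),\qquad \Delta_a=\prod_{i<j,\ a_i=a_j}(y_i-y_j).$$

We consider only modules with integral weights in $\mathcal O^{\mathfrak p}$. The *block* $\mathcal O^{\mathfrak p}(a)$ consists of those killed by a power of $\mathfrak m_a$. Thus $\mathcal O_0^{\mathfrak p}=\mathcal O^{\mathfrak p}(\rho)$. Let $\ell(a)$ be the number of admissible elements of $Wa$, so $\ell(\rho)=\binom n\mu$.

We use the following classical facts.

**(A) Category $\mathcal O$** [H]. The block $\mathcal O^{\mathfrak p}(a)$ has a projective generator. Its simple objects are the heads of the $N(b)$ with $b\in Wa$ admissible, and they have no self-extensions. Every object of $\mathcal O^{\mathfrak p}$ is a quotient of some $N(\rho)\otimes E$.

The module $N(a)\otimes E$ is filtered by parabolic Verma modules. It is therefore free over $U(\mathfrak u^-)$, where $\mathfrak u^-$ is the nilradical opposite to $\mathfrak p$. For $E=V$ the factors are the $N(a+\varepsilon_j)$ with $a+\varepsilon_j$ admissible, each occurring once.

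**(B) Projective functors** [BG, Theorems 3.3 and 3.4]. Let $\mathcal M(a)$ be the category of all $\mathfrak g$-modules on which $\mathfrak m_a$ is locally nilpotent and the identity matrix acts by a scalar. A *projective functor* $\theta:\mathcal M(a)\to\mathcal M(b)$ is a direct summand of some $-\otimes E$. It is a finite direct sum of indecomposable ones.

The Verma basis identifies the complexified Grothendieck group of the ordinary block $\mathcal O(a)$ with the permutation module $\mathbb C[Wa]$. The operators $[\theta]$ induced by the indecomposable projective functors form a basis of $\operatorname{Hom}_W(\mathbb C[Wa],\mathbb C[Wb])$.

**(C) Symmetric groups.** The algebra $\operatorname{End}_{\mathfrak g}(V^{\otimes k})$ is spanned by permutations. If $a$ has type $\nu$, then $\mathbb C[Wa]$ contains the Specht module $\mathrm{Sp}^\nu$ once. Its other constituents $\mathrm{Sp}^\sigma$ have $\sigma\rhd\nu$ in the dominance order (Young's rule).

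**(D) Springer theory** [HSp], [HSh, Corollary 8.5]. Restriction $H^*(\mathcal B)\to H^*(\mathcal B_\mu)$ is $W$-equivariant, and $H^*(\mathcal B_\mu)\cong\mathbb C[W/W_\mu]$.

## 3. A recognition lemma

For a power series $g$ and a polynomial $h$, put $\langle g,h\rangle=(g(\partial)h)(0)$. This pairing is $W$-invariant. The polynomials $\Delta_a$ with $a$ of type $\lambda$ form one $W$-orbit, up to sign. Let $D_\mu$ be the span of these polynomials and all their derivatives, and let $I_\mu=D_\mu^\perp\subseteq S$. This ideal depends only on $\lambda$.

**Lemma 1.** *Let $\phi:S\to A$ be an algebra homomorphism such that*

- (i) *$\ker\phi$ is $W$-stable;*
- (ii) *$\langle\ker\phi,\Delta_a\rangle=0$ for some $a$ of type $\lambda$;*
- (iii) *$\dim A\le\binom n\mu$.*

*Then $\phi$ is surjective with kernel $I_\mu$.*

*Proof.* Since $\ker\phi$ is an ideal, (i) and (ii) give $\ker\phi\subseteq I_\mu$. Hence
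$$\binom n\mu\ge\dim A\ge\dim S/\ker\phi\ge\dim S/I_\mu=\dim D_\mu .$$
It remains to show $\dim D_\mu\ge\binom n\mu$. We use induction on $n$, the case $n=0$ being trivial. We may assume $\mu_1\ge\dots\ge\mu_r$.

Fix $k\le r$ and put $j=\mu_k$, so that $\lambda_j\ge k$. Choose $a$ of type $\lambda$ such that $y_n$ occurs in a Vandermonde factor of $\Delta_a$ with $\lambda_j$ variables. Then $\partial_n^{\lambda_j-k}\Delta_a$ has degree $k-1$ in $y_n$. Its leading coefficient is a nonzero multiple of one of the generators of $D_{\mu-\varepsilon_k}$, since the transpose of $\mu-\varepsilon_k$ is $\lambda-\varepsilon_j$.

Now apply $\mathfrak S_{n-1}$ and $\partial_1,\dots,\partial_{n-1}$. Every element of $D_{\mu-\varepsilon_k}$ is thus the coefficient of $y_n^{k-1}$ in an element of $D_\mu$ of $y_n$-degree at most $k-1$. Filtering $D_\mu$ by $y_n$-degree gives
$$\dim D_\mu\ge\sum_k\dim D_{\mu-\varepsilon_k}\ge\sum_k\binom{n-1}{\mu-\varepsilon_k}=\binom n\mu.\qquad\square$$

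**Application to the Springer fibre.** The map $S\to H^*(\mathcal B_\mu)$ satisfies (i) and (iii) by (D).

For (ii), let $\xi$ be the nilpotent matrix. The complete flags refining $\ker\xi\subset\ker\xi^2\subset\cdots$ form a subvariety $Y\subseteq\mathcal B_\mu$. It is the product of the flag varieties of the spaces $\mathbb C^{\lambda_j}$. Put $a=(1^{\lambda_1},2^{\lambda_2},\dots)$. By Borel's theorem, the kernel of $S\to H^*(Y)$ is generated by homogeneous $W_a$-invariants $g$ of positive degree. For these, $g(\partial)\Delta_a$ is $W_a$-alternating of degree less than $\deg\Delta_a$, so it is zero. This proves (ii). Therefore the natural map induces an isomorphism
$$S/I_\mu\cong H^*(\mathcal B_\mu).\tag{1}$$

We now verify the same three conditions for the centre.

## 4. A simple projective module

Put
$$\kappa=(\mu_1,\dots,2,1\mid\mu_2,\dots,2,1\mid\cdots\mid\mu_r,\dots,2,1),\qquad L=N(\kappa).$$
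The vector $\kappa$ has type $\lambda$.

**Lemma 2.**

- (a) *If $\mathcal O^{\mathfrak p}(b)\ne0$, then the type of $b$ is $\unlhd\lambda$.*
- (b) *$L$ is simple, and every object of $\mathcal O^{\mathfrak p}(\kappa)$ is a direct sum of copies of $L$.*
- (c) *Every object of $\mathcal O^{\mathfrak p}$ is a subquotient of some $L\otimes E$.*

*Proof.* (a) In an admissible vector, each segment has distinct entries. So any $k$ values occupy at most $\sum_i\min(k,\mu_i)=\lambda_1+\dots+\lambda_k$ places.

(b) Among admissible vectors of positive integers, $\kappa$ is the unique one with least sum. So it is the only admissible element of $W\kappa$, and the block has one simple object. This object occurs once in $N(\kappa)$ and has no self-extensions.

(c) By (A) there is a surjection $N(\rho)\otimes E^*\to L$, hence a nonzero map $N(\rho)\to L\otimes E$. Over the domain $U(\mathfrak u^-)$, the source is free of rank one and the target is free. So the map is injective. Tensor it with an arbitrary $E'$ and apply (A) again. $\square$

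**Lemma 3.** *The map $(U\otimes\operatorname{End}E)^{\mathfrak g}\to\operatorname{End}_{\mathfrak g}(L\otimes E)$ is surjective.*

*Proof.* By Young's rule, every $W$-endomorphism of $\mathbb C[W\kappa]$ is a scalar plus a sum of maps factoring through modules $\mathbb C[Wb]$ with $b$ of type $\rhd\lambda$. By (B), each such map is a linear combination of classes of composite projective functors
$$\mathcal M(\kappa)\to\mathcal M(b)\to\mathcal M(\kappa).$$
These composites kill $L$ by Lemma 2(a), and so do their summands.

Thus $\operatorname{End}_W\mathbb C[W\kappa]$ is spanned by $[\mathrm{id}]$ and the classes of indecomposable projective functors that kill $L$. Since the indecomposables form a basis, *every indecomposable projective endofunctor of $\mathcal M(\kappa)$ other than the identity kills $L$.*

Let $\phi=\sum\phi_{ij}\otimes E_{ij}$ be a $\mathfrak g$-endomorphism of $L\otimes E$, where the $E_{ij}$ are matrix units. Put $X=\operatorname{End}E$, and consider the adjoint $\mathfrak g$-map
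$$\hat\phi:L\to L\otimes X,\qquad v\mapsto\sum\phi_{ij}(v)\otimes E_{ij}.$$
On $\mathcal M(\kappa)$, the component of $-\otimes X$ with values in $\mathcal M(\kappa)$ has the form $\mathrm{id}^{\oplus m}\oplus\theta$ with $\theta L=0$. Since $\operatorname{End}_{\mathfrak g}L=\mathbb C$, the map $\hat\phi$ is the value at $L$ of a natural transformation $\iota:\mathrm{id}\to-\otimes X$.

Evaluate $\iota$ on $1\in U/\mathfrak m_\kappa U$, and write the result as $\sum u_{ij}\otimes E_{ij}$. Naturality for the map $U/\mathfrak m_\kappa U\to L$, $1\mapsto v$, gives $\phi_{ij}(v)=u_{ij}v$. So $\phi$ comes from $U\otimes\operatorname{End}E$. The adjoint action on this space is completely reducible, so $\phi$ comes from an invariant. $\square$

**Lemma 4.** *Let $\tau=\operatorname{tr}_E:\operatorname{End}_{\mathfrak g}(L\otimes E)\to\operatorname{End}_{\mathfrak g}L=\mathbb C$. The form $(\phi,\psi)\mapsto\tau(\phi\psi)$ is symmetric and nondegenerate.*

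*Proof.* By Lemma 3, lift $\phi$ and $\psi$ to invariant matrices over $U$. The partial trace of their commutator is $\sum[\phi_{ij},\psi_{ji}]$, which lies in $Z(U)\cap[U,U]$. This intersection is zero, because $[U,U]=[\mathfrak g,U]$ and $U=Z(U)\oplus[\mathfrak g,U]$. So the form is symmetric.

If $\phi\ne0$, then $\hat\phi$ has a $\mathfrak g$-linear left inverse by Lemma 2(b). Write it as $v\otimes E_{ij}\mapsto\psi_{ji}(v)$. Then $\psi=\sum\psi_{ij}\otimes E_{ij}$ is a $\mathfrak g$-endomorphism of $L\otimes E$, and $\tau(\psi\phi)=\sum\psi_{ji}\phi_{ij}=1$. $\square$

## 5. The dimension bound

Fix $d\ge1$. The degenerate affine Hecke algebra is generated by $\mathbb C\mathfrak S_d$ and commuting elements $x_1,\dots,x_d$, subject to
$$x_{k+1}=s_kx_ks_k+s_k,\qquad s_kx_j=x_js_k\quad(j\ne k,k+1),$$
where $s_k=(k,k+1)$. The symmetric polynomials $\Lambda=\mathbb C[x_1,\dots,x_d]^{\mathfrak S_d}$ are central. For $u\in\mathbb C^r$, let $\mathsf H_u$ be the quotient by the relation $\prod_i(x_1-u_i)=0$.

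Let $\Omega=\sum e_{ij}\otimes e_{ji}\in\mathfrak g\otimes\mathfrak g$, and number the factors of $M\otimes V^{\otimes d}$ by $0,\dots,d$. The affine algebra acts on this module by $\mathfrak g$-endomorphisms [AS]. The group $\mathfrak S_d$ permutes the copies of $V$, and $x_k$ acts by $\sum_{0\le j<k}\Omega_{jk}$.

Let $\mathcal P$ be the set of $r$-tuples $\pi=(\pi^1,\dots,\pi^r)$ of partitions of total size $d$. The box in row $j$ and column $k$ of $\pi^i$ has *content* $u_i+k-j$. Let $c_u(\pi)$ be the multiset of contents, regarded also as a character of $\Lambda$.

Say that $\pi$ *fits* if each $\pi^i$ has at most $\mu_i$ rows. We then view $\pi$ as a vector in $\mathbb Z^n$ with segments $\pi^i$. Let $\kappa_u$ be the vector whose $i$th segment is $(u_i,u_i-1,\dots,u_i-\mu_i+1)$. Note that $\kappa_\mu=\kappa$.

**Lemma 5.** *The action on $N(\kappa_u)\otimes V^{\otimes d}$ factors through $\mathsf H_u$. This module has a finite filtration, stable under $\mathfrak g$ and the $x_k$, whose factors are the $N(\kappa_u+\pi)$ for fitting $\pi\in\mathcal P$, each occurring at least once. On such a factor, $\Lambda$ acts by $c_u(\pi)$.*

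*Proof.* On $N(a)\otimes V$, the operator $2\Omega$ is the Casimir element $\sum e_{ij}e_{ji}$ minus its scalar values on $N(a)$ and $V$. So $\Omega$ preserves all submodules. The Casimir element acts on highest weight $\nu$ by $\sum_i\nu_i(\nu_i+n+1-2i)$. Hence $\Omega$ acts on the factor $N(a+\varepsilon_j)$ by $a_j$.

For $a=\kappa_u+\pi$, passing to an admissible $a+\varepsilon_j$ means adding a box to $\pi$ so that it still fits. The content of that box is $a_j$. Iterating gives the filtration. Finally, $N(\kappa_u)\otimes V$ has $r$ factors, on which $x_1$ acts by $u_1,\dots,u_r$. So $\prod_i(x_1-u_i)$ acts by zero. $\square$

**Lemma 6.** *The map $\mathsf H_\mu\to\operatorname{End}_{\mathfrak g}(L\otimes V^{\otimes d})$ is surjective.*

*Proof.* The centre $Z(U)$ acts on $L$ by scalars. By Lemma 3, it therefore suffices to show that $(U\otimes\operatorname{End}V^{\otimes d})^{\mathfrak g}$ is generated by $Z(U)\otimes1$, $\mathfrak S_d$ and the $x_k$.

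Filter this algebra by degree in $U$. The associated graded algebra consists of the equivariant polynomial maps $\mathfrak g\to\operatorname{End}V^{\otimes d}$. By polarisation and (C), those of degree $m$ are spanned by the maps sending $A$ to the trace of $(A^{\otimes m}\otimes1)\sigma$ over the first $m$ factors, where $\sigma\in\mathfrak S_{m+d}$. Following the cycles of $\sigma$, we can write such a map as
$$A\mapsto p(A)\,(A^{k_1}\otimes\dots\otimes A^{k_d})\,w,$$
with $w\in\mathfrak S_d$ and $p$ a product of traces of powers of $A$. This is the symbol of $z\,x_1^{k_1}\cdots x_d^{k_d}w$, where $z\in Z(U)$ has symbol $p$. Induction on degree finishes the proof. $\square$

Let $T_u=\mathsf H_u/[\mathsf H_u,\mathsf H_u]$. Its dual $T_u^*$ is the space of traces on $\mathsf H_u$. Both are $\Lambda$-modules.

**Lemma 7.** *For every $u$ and every character $c$ of $\Lambda$, the generalised $c$-eigenspace of $T_u^*$ has dimension at most $\#\{\pi\in\mathcal P:c_u(\pi)=c\}$.*

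*Proof.* Define $\mathsf H_R$ and $T_R$ in the same way over $R=\mathbb C[u_1,\dots,u_r]$, with indeterminate parameters. Each $T_u$ is a specialisation of $T_R$.

*Spanning.* Filter $\mathsf H_R$ by degree in the $x_k$. The associated graded algebra is a quotient of $R[x_1,\dots,x_d]/(x_1^r,\dots,x_d^r)\rtimes\mathfrak S_d$. In it, modulo commutators,
$$x_k\,x^\alpha w\equiv x^\alpha w\,x_k=x_{w(k)}\,x^\alpha w .$$
So the class of $x^\alpha w$ depends only on $w$ and the total exponent on each cycle of $w$. It vanishes if one of these totals is at least $r$. After conjugating by $\mathfrak S_d$, it depends only on the multiset of pairs (cycle length, total exponent).

The multisets with all exponents less than $r$ are indexed by $\mathcal P$. Commutators of homogeneous elements lift to commutators. By induction on degree, $T_R$ is therefore spanned over $R$ by $|\mathcal P|$ elements.

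*Generic parameters.* Suppose $u_i-u_j\notin\mathbb Z$ for $i\ne j$. The characters $c_u(\pi)$ are then distinct, since a partition is determined by the lengths of its diagonals.

Apply Lemma 5 to $\mathfrak{gl}_{rd}$ and the composition $(d,\dots,d)$, for which every $\pi$ fits. The weight spaces are finite-dimensional $\mathsf H_u$-modules, and each $c_u(\pi)$ has a nonzero eigenspace in one of them. This eigenspace is a submodule, and its character is a nonzero $c_u(\pi)$-eigenvector in $T_u^*$. These $|\mathcal P|$ eigenvectors are independent, so they form a basis of $T_u^*$.

*Specialisation.* Such $u$ are Zariski dense. So our $|\mathcal P|$ generators satisfy no $R$-linear relation, and $T_R$ is free. The characteristic polynomial of $f\in\Lambda$ on $T_u$ equals
$$\prod_{\pi\in\mathcal P}\bigl(t-f(c_u(\pi))\bigr)$$
for generic $u$, hence for all $u$. Now choose $f$ separating $c$ from every $c_u(\pi)\neq c$. $\square$

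**Proposition 8.** *For every $a\in\mathbb Z^n$, we have $\dim Z(\mathcal O^{\mathfrak p}(a))\le\ell(a)$.*

*Proof.* Assume the block is nonzero. By Lemma 2(c), a projective generator is a subquotient of some $L\otimes E$. Tensoring with a power of $\det$ adds a constant to all entries of $a$, and changes neither side of the inequality. So we may assume that $E$ is a polynomial representation and that $d=\sum a_j-\sum\kappa_j\ge1$.

Only the degree $d$ part of $E$ contributes to the block, and it embeds in a sum of copies of $V^{\otimes d}$. Let $Q$ be the component of $L\otimes V^{\otimes d}$ in $\mathcal O^{\mathfrak p}(a)$. It follows that $Q\neq0$, and that an element $z$ of the centre is determined by $z_Q$.

Extend $z_Q$ by zero to a central element of $\operatorname{End}_{\mathfrak g}(L\otimes V^{\otimes d})$, and put
$$t_z(h)=\tau(z_Qh)\qquad(h\in\mathsf H_\mu).$$
By Lemmas 4 and 6, $z\mapsto t_z$ is an injection $Z(\mathcal O^{\mathfrak p}(a))\to T_\mu^*$.

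Adding a box of content $m$ changes an entry $m$ into $m+1$. So for fitting $\pi$ and an indeterminate $q$,
$$\sum_jq^{(\kappa+\pi)_j}-\sum_jq^{\kappa_j}=(q-1)\sum_{m\in c_\mu(\pi)}q^m .$$
Thus the orbit $W(\kappa+\pi)$ and the multiset $c_\mu(\pi)$ determine each other. By Lemma 5, $\Lambda$ acts on $Q$ with a single generalised character $c$. Hence every $t_z$ lies in the generalised $c$-eigenspace of $T_\mu^*$.

Finally, $\pi$ fits if and only if $0\notin c_\mu(\pi)$. Indeed, boxes in the first $\mu_i$ rows of $\pi^i$ have positive content, while row $\mu_i+1$ begins with content $0$. So every $\pi\in\mathcal P$ with $c_\mu(\pi)=c$ fits, and $\kappa+\pi$ is an admissible element of $Wa$. There are at most $\ell(a)$ such $\pi$, and Lemma 7 applies. $\square$

## 6. The kernel

Put $\hat S=\mathbb C[[y_1,\dots,y_n]]$. Taylor expansion $f\mapsto f(a+y)$ identifies the $\mathfrak m_a$-adic completion of $S^W$ with $\hat S^{W_a}$. By the Chinese remainder theorem, such expansions can be prescribed to any finite order at finitely many distinct orbits.

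A power of $\mathfrak m_a$ kills the block $\mathcal O^{\mathfrak p}(a)$. So the action of $Z(U)$ extends to a homomorphism
$$\gamma_a:\hat S^{W_a}\to Z(\mathcal O^{\mathfrak p}(a)),$$
which kills all series of sufficiently high order. Since $\Delta(a+y)$ is $\Delta_a$ times a unit of $\hat S^{W_a}$, we may put
$$J_a=\Delta_a\ker\gamma_a=\Delta(a+y)\ker\gamma_a .$$
This space contains all $W_a$-alternating series of sufficiently high order. Note that $J_\rho=\ker\gamma_\rho$. Write $\operatorname{Alt}_a=\sum_{w\in W_a}\operatorname{sgn}(w)\,w$.

**Lemma 9.** *If $a,b\in\mathbb Z^n$ are weakly decreasing, then $\operatorname{Alt}_a(J_b)\subseteq J_a$.*

*Proof.* We first derive Bernstein's formula [Be]. An element $f\in Z(U)$ acts on $M\otimes E$ through an element of $(U\otimes\operatorname{End}E)^{\mathfrak g}$. Its partial trace is an element $f^E\in Z(U)$, independent of $M$. We claim that
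$$(f^E\Delta)(y)=\sum_\eta\dim E_\eta\,(f\Delta)(y+\eta),\tag{2}$$
where $\eta$ runs over the weights of $E$.

Let $F(v)$ be the finite-dimensional simple module of highest weight $v-\rho$. It has dimension $\Delta(v)/\Delta(\rho)$. For $v$ far from the walls, $F(v)\otimes E=\bigoplus_\eta F(v+\eta)^{\oplus\dim E_\eta}$. Taking the trace of $f$ on this module proves (2) at $y=v$. These points are Zariski dense, so (2) holds.

Now let $E$ be simple with extremal weight $b-a$. Suppose $\eta$ is a weight of $E$ and $b'=a+\eta$ lies in $Wb$. Then $|b'-a|\le|b-a|$, so $(a,b')\ge(a,b)$. By the rearrangement inequality, $b'\in W_ab$. Conversely, for $b'\in W_ab$ the weight $b'-a$ is extremal and has multiplicity one.

Let $g\in\ker\gamma_b$. Choose $f\in S^W$ such that, to a high order, $f(b+y)$ agrees with $g$ and $f$ vanishes at every $a+\eta\notin Wb$. Then $f$ kills every block $\mathcal O^{\mathfrak p}(a+\eta)$. So it kills $M\otimes E$ for all $M\in\mathcal O^{\mathfrak p}(a)$. Hence $f^E$ kills $\mathcal O^{\mathfrak p}(a)$, which means $(f^E\Delta)(a+y)\in J_a$.

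Since $f\Delta$ is alternating, (2) gives, up to terms of high order,
$$(f^E\Delta)(a+y)\equiv\sum_{b'\in W_ab}(f\Delta)(b'+y)\equiv\frac{1}{|W_a\cap W_b|}\operatorname{Alt}_a\bigl(g(y)\Delta(b+y)\bigr).$$
The difference between the first and last expressions is $W_a$-alternating of high order, so it lies in $J_a$. Hence the last expression lies in $J_a$. $\square$

## 7. Proof of the Theorem

**Parts 1 and 3.** Soergel's identification sends the action of $f\in Z(U)$ to the class of $f(\rho+y)$ in $C$. So the canonical map $S\to C\to Z(\mathcal O_0^{\mathfrak p})$ is the restriction of $\gamma_\rho$. We check the hypotheses of Lemma 1 for it.

Applying Lemma 9 to the pairs $(a,\rho)$ and $(\rho,a)$ gives, for every weakly decreasing $a$,
$$\operatorname{Alt}_a(J_\rho)\subseteq J_a\subseteq J_\rho.\tag{3}$$

(i) For a simple reflection $s$, choose $a$ with $W_a=\{1,s\}$. Then (3) gives $(1-s)J_\rho\subseteq J_\rho$. So $J_\rho$ is $W$-stable.

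(ii) Let $a$ be the decreasing rearrangement of $\kappa$, which has type $\lambda$. Its block contains $L$, so $\ker\gamma_a$ contains no unit. Hence elements of $J_a$ have no terms of degree $\le\deg\Delta_a$. For $g\in J_\rho$, (3) now gives
$$|W_a|\,\langle g,\Delta_a\rangle=\langle\operatorname{Alt}_ag,\Delta_a\rangle=0 .$$

(iii) This is Proposition 8 with $a=\rho$.

By Lemma 1, the canonical map induces an isomorphism $S/I_\mu\cong Z(\mathcal O_0^{\mathfrak p})$. Together with (1), this proves part 1. Part 3 follows because $I_\mu$ depends only on $\lambda$.

**Part 2.** By (D), the Springer action on $S/I_\mu$ permutes the variables. We check that the shuffling action does the same, using the standard homotopy for Rouquier complexes.

Soergel's functor $\mathbb V:\mathcal O_0\to C\text{-mod}$ is $C$-linear and fully faithful on projectives, and $\mathbb V\theta_s\cong C\otimes_{C^s}\mathbb V$ [So]. Let $s=(i,i+1)$ and $\alpha=y_i-y_{i+1}$. Then $\mathsf C_s$ corresponds to the bimodule complex
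$$C\xrightarrow{\ \delta\ }C\otimes_{C^s}C,\qquad\delta(1)=\alpha\otimes1+1\otimes\alpha$$
(see [St2, Lemma 8.2]). Bimodule maps give natural transformations on projectives, hence on all of $\mathcal O_0$, and these restrict to $\mathcal O_0^{\mathfrak p}$.

For $c\in C$, right multiplication $R_c$ gives $\mathsf C_s(c_M)$, and left multiplication $L_c$ gives $c_{\mathsf C_sM}$. They agree if $c\in C^s$. Let $m:C\otimes_{C^s}C\to C$ be multiplication. Then $m\delta=L_\alpha+R_\alpha$ on $C$, and $\delta m=L_\alpha+R_\alpha$ on $C\otimes_{C^s}C$. So $R_\alpha$ is homotopic to $L_{-\alpha}=L_{s\alpha}$.

Since $C=C^s+C^s\alpha$, the map $R_c$ is homotopic to $L_{sc}$ for every $c$. Hence $\Phi$ is equivariant, and (D) gives the module structure. $\blacksquare$

The same argument gives Brundan's surjectivity and dimension theorem for singular blocks [B1, Theorem 2].

**Corollary 10.** *For weakly decreasing $a\in\mathbb Z^n$, the map $Z(U)\to Z(\mathcal O^{\mathfrak p}(a))$ is surjective, its target has dimension $\ell(a)$, and*
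$$Z(\mathcal O^{\mathfrak p}(a))\cong S^{W_a}/\{g\in S^{W_a}:g\Delta_a\in I_\mu\}.$$

*Proof.* By (3), $J_a$ is the $W_a$-alternating part of $J_\rho$. Multiplication by $\Delta_a$ therefore identifies the image of $\gamma_a$ with the $W_a$-alternating part of $\hat S/J_\rho\cong\mathbb C[W/W_\mu]$. The dimension of this part is the number of free $W_a$-orbits on $W/W_\mu$. That equals the number of free $W_\mu$-orbits on $Wa$, which is $\ell(a)$. Now apply Proposition 8. $\square$
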